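\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Prb}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\overline{F}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\convd}{\overset{\mathrm{d}}{\longrightarrow}}
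\newcommand{\convp}{\overset{\mathrm{p}}{\longrightarrow}}

\title{The Number of Condensates in Critical Gibbs Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe critical Gibbs partitions for every component law in the Cauchy domain of attraction, and more generally for every relatively stable law, with no local regularity of the inner weights. If the outer weights vary regularly with index $-b$, the partition consists of at most $\max(\lfloor b\rfloor,0)$ condensates and a bulk. A large bulk is close in total variation to a renewal partition. This gives the asymptotics of the partition function for all real $b$. For each regularly varying tail in this class, we determine all possible subsequential limits of the rescaled sizes, and hence the exact maximal number of giant components. We also give necessary and sufficient conditions for the single-giant approximation of Baeriswyl and Stufler.
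\end{abstract}

\maketitle

\section{Introduction}

A Gibbs partition splits a mass $n$ into components, with one weight sequence acting on their number and another on their sizes~\cite{Pitman}. Stufler~\cite{Stufler} obtained a phase diagram for regularly varying weights, and Baeriswyl and Stufler~\cite{BS} recently extended it to the Cauchy boundary. They assume that the component law satisfies
\begin{equation}\label{eq:local}
\Prb{X=j}\sim L(j)j^{-2}
\end{equation}
with $L$ slowly varying, and that the outer weights vary regularly with index $-b<-1$. The partition is then dense for $b<2$ and has one giant component for $b>2$. The two behaviours compete at $b=2$.

Membership of the Cauchy domain of attraction only requires $\Prb{X>x}\sim L(x)/x$. We treat this whole domain, for every real $b$, and find that the phase diagram changes. Along subsequences, a giant can appear as soon as $b>1$, the dense phase can occur for every $b$, and several giants can coexist. Their number is at most $\lfloor b\rfloor$ when $b>0$. This bound is attained when $b$ is not an integer, and an explicit criterion decides the integer case.

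The closest earlier results concern the partition function, which is a weighted renewal sum. For summands of finite mean, see Embrechts, Maejima and Omey~\cite{EMO} and Borovkov and Borovkov~\cite{BB}. Bloznelis~\cite{Bloznelis} obtained one-jump and two-term formulas for regularly varying point masses. Caravenna and Doney~\cite{CD} determined the effect of local irregularities on the unweighted renewal sequence for tail indices below one. For a fixed number of components, Janson~\cite[Section~19]{Janson} showed by examples that irregular weights can prevent condensation into a single component.

\subsection{Gibbs partitions and tilted weights}

Given nonnegative outer weights $(v_k)_{k\ge0}$ and inner weights $(w_j)_{j\ge0}$, the Gibbs partition $P_n$ selects a vector $(x_1,\ldots,x_k)$ of nonnegative integers with sum $n$, with probability proportional to $v_kw_{x_1}\cdots w_{x_k}$. Suppose that $W(\rho):=\sum_jw_j\rho^j$ is finite and positive. The law of $P_n$ does not change if we replace $w_j$ by $p_j:=w_j\rho^j/W(\rho)$ and $v_k$ by $v_kW(\rho)^k$. In a critical scheme one takes for $\rho$ the radius of convergence $\rho_w$ of $W$. We make this replacement once and for all. Thus our $v_k$ and $u_n$ are the quantities $v_kW(\rho_w)^k$ and $u_n\rho_w^n$ of~\cite{BS}.

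Let $X,X_1,X_2,\ldots$ be independent with law $(p_j)$. Set $S_k:=X_1+\cdots+X_k$ and $\F(x):=\Prb{X>x}$. On the set $\Omega_n$ of finite vectors of nonnegative integers with sum $n$, define
\[
\bW_n(x_1,\ldots,x_k):=v_k\prod_{i=1}^kp_{x_i},\qquad u_n:=\bW_n(\Omega_n)=\sum_{k\ge0}v_k\Prb{S_k=n}.
\]
Then $P_n$ has law $\bW_n/u_n$. When all $v_k$ equal one, we write $q_n$ for the partition function and $\bQ_n$ for this law, and speak of the \emph{renewal partition}.

For a vector in $\Omega_n$, let $N$ be its length and $K_{(1)}\ge K_{(2)}\ge\cdots$ its ranked coordinates, extended by zeros. The mass outside the $r$ largest coordinates is
\[
M_r:=n-K_{(1)}-\cdots-K_{(r)}.
\]

\subsection{The Cauchy domain and relative stability}

The following assumptions are in force throughout:
\begin{gather}
\gcd\{j:p_j>0\}=1,\qquad \ell(x):=\E{X\wedge x}\text{ is slowly varying},\label{eq:A1}\\
v_k\sim v(k),\qquad v\text{ is regularly varying with index }-b,\quad b\in\R.\label{eq:A2}
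\end{gather}
We take $v$ positive and continuous on $[1,\infty[$. Slow variation of $\ell$ is known as relative stability. It holds whenever $X$ has finite mean. It also holds under the condition
\begin{equation}\label{eq:tail}
\F\text{ is regularly varying with index }-\alpha,\qquad\alpha\ge1,
\end{equation}
which we impose only where stated. The Cauchy domain is the case $\alpha=1$. Set
\[
d:=\max(\lfloor b\rfloor,0),\qquad h(y):=\frac{y}{\ell(y)},\qquad g_r(y):=\frac{h(y)^r\,v(h(y))}{\ell(y)}\quad(y\ge1),
\]
and $g_r(0):=g_r(1)$. The function $g_r$ varies regularly with index $r-b$. We fix integers $m_n\sim h(n)$ and let
\[
\cD_n:=\{N\ge m_n/2\},\qquad\cG_n:=\{N<m_n/2\}.
\]

\subsection{Main results}

\subsubsection*{Condensates and bulk}
For a vector in $\Omega_n$, define
\begin{equation}\label{eq:R}
R:=\max\{1\le r\le d:K_{(r)}>M_r\},\qquad\max\emptyset:=0.
\end{equation}
We call the $R$ largest components the \emph{condensates}. The others, in their original order, form the \emph{bulk}. Each condensate outweighs the whole bulk, but different condensates may have different orders of magnitude. We reserve the word \emph{giant} for a component of order $n$.

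Theorem~\ref{thm:structure} states that
\begin{equation}\label{eq:main}
u_n\sim g_0(n)+\sum_{r=1}^d\frac1{r!}\sum_{\substack{x_1+\cdots+x_r+y=n\\x_1,\ldots,x_r>y\ge0}}p_{x_1}\cdots p_{x_r}\,\beta_r(y),\qquad\beta_r(y)\sim g_r(y)\quad(y\to\infty).
\end{equation}
The coefficients $\beta_r(y)$, defined in~\eqref{eq:beta}, do not depend on $n$. The terms of~\eqref{eq:main} give the law of the condensates. Given the condensates, a bulk of large mass $y$ is close to $\bQ_y$ in total variation, uniformly in $n$. In the Cauchy domain, Theorem~\ref{thm:cauchy} then gives functional, point-process and local limits for the bulk.

\subsubsection*{The number of giants}
Let $\nabla$ be the compact space of sequences $t_1\ge t_2\ge\cdots\ge0$ with sum at most one, with the product topology. Set
\[
\mathbf K_n:=(K_{(i)}/n)_{i\ge1},\qquad\Delta_r:=\{0\}\cup\{t\in\nabla:t_1+\cdots+t_r=1\},
\]
where the ranked sizes are those of $P_n$. Under~\eqref{eq:tail}, define
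\begin{equation}\label{eq:Lambda}
\Lambda_r(n):=\frac{\F(n)^r}{g_0(n)}\max_{0\le y\le n}g_r(y),\qquad r_*:=\max\{r\ge1:\Lambda_r\text{ is unbounded}\},
\end{equation}
with $r_*=0$ if there is no such $r$. By Theorem~\ref{thm:giants}, every subsequential limit law of $\mathbf K_n$ is carried by $\Delta_{r_*}$. Conversely, a single component law with the same tail asymptotics has \emph{every} law on $\Delta_{r_*}$ as a subsequential limit. Table~\ref{tab} lists the values of $r_*$ in the Cauchy domain.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Outer exponent & Under~\eqref{eq:local}, by~\cite{BS} & Under the tail condition alone\\
\midrule
$b<1$ & not treated & $0$\\
$b=1$ & not treated & $0$ or $1$\\
$1<b<2$ & $0$ & $1$\\
$b=2$ & $0$ or $1$ & $1$ or $2$\\
$b>2$, not an integer & $1$ & $\lfloor b\rfloor$\\
$b=3,4,\ldots$ & $1$ & $b-1$ or $b$\\
\bottomrule
\end{tabular}
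\medskip
\caption{The maximal number of giants for a given Cauchy tail. In the last column, the larger value applies exactly when $\Lambda_b$ is unbounded.}\label{tab}
\end{table}

\subsubsection*{The phase transition}
The dense half of the transition theorem~\cite[Theorem~6.1]{BS}, which concerns $\cD_n$, needs no local regularity and holds for every $b$. The other half says that $\cG_n$ has weight asymptotic to $p_n\sum_{k\le m_n}kv_k$, and that on this event one giant is surrounded by independent copies of $X$. For $b\ge2$, Theorem~\ref{thm:criterion} gives necessary and sufficient conditions for this statement. Corollary~\ref{cor:regular} verifies them under~\eqref{eq:local}, and so recovers the phase diagram of~\cite{BS}.

We do not treat tail indices below one. Nor do we extend the local limit theorem for the largest summand in~\cite[Theorem~3.4]{BS}.

\subsection{Organisation of the paper}
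Section~\ref{sec:background} recalls the background. Section~\ref{sec:renewal} treats renewal partitions and proves a size-biasing inequality, which takes the place of local large deviation estimates. The bulk is studied in Section~\ref{sec:dense}, the condensates in Section~\ref{sec:cond}, and the single-giant approximation in Section~\ref{sec:phase}.

\subsection{Notation}
We write $N_n$ and $R_n$ for the values of $N$ and $R$ at $P_n$. For a signed measure $\lambda$ on a countable set, $\|\lambda\|$ is its $\ell^1$ norm and $\lambda|_{\cA}$ its restriction to $\cA$. The total-variation distance is $\dtv$. The relation $f\asymp g$ means that $f/g$ is eventually bounded away from zero and infinity. Constants $c,C>0$ may change from line to line, and never depend on $n$.

\section{Background and regular variation}\label{sec:background}

\subsection*{Regular variation}
We use freely the uniform convergence theorem, the Potter bounds and Karamata's theorem~\cite[Section~1.5]{BGT}. We need two further facts from the same source. A locally bounded regularly varying function of positive index is asymptotic to its running supremum. The partial sums of a regularly varying sequence of index at most $-1$ vary slowly.

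Since $\ell(x)=\int_0^x\F(t)\,\diff t$ is concave, $h$ is nondecreasing, and $h\ge1$. Slow variation of $\ell$ is equivalent to
\begin{equation}\label{eq:hF}
h(x)\F(x)\longrightarrow0.
\end{equation}
Indeed, $x\F(x)/2\le\ell(x)-\ell(x/2)$, and $h(x)\F(x)/x$ is the derivative of $\log\ell(x)$. It follows that
\begin{equation}\label{eq:moments}
\mu(x):=\E{X;X\le x}\sim\ell(x),\qquad\E{X^2;X\le x}\le2\int_0^xt\F(t)\,\diff t=o(x\ell(x)).
\end{equation}

\subsection*{Marked components}
Let $v_k^{(r)}:=v_{k+r}(k+r)!/k!$, and let $\bW_n^{(r)}$ and $u_n^{(r)}$ be the corresponding measure and partition function. These weights satisfy~\eqref{eq:A2} with exponent $b-r$, and for them $g_r$ plays the role of $g_0$. There are $(k+r)!/k!$ ways to insert $r$ labelled coordinates into a vector of length $k$. Hence, for $\phi\ge0$,
\begin{equation}\label{eq:mark}
\int\sum_{i_1,\ldots,i_r}\phi(x_{i_1},\ldots,x_{i_r};\mathbf x')\,\bW_n(\diff\mathbf x)
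=\sum_{j_1+\cdots+j_r+y=n}p_{j_1}\cdots p_{j_r}\int\phi(j_1,\ldots,j_r;\mathbf z)\,\bW_y^{(r)}(\diff\mathbf z).
\end{equation}
On the left the positions are distinct, and $\mathbf x'$ is obtained by deleting them.

\subsection*{Cauchy normalisations}
When~\eqref{eq:tail} holds with $\alpha=1$, choose a positive nondecreasing sequence with $k\F(a_k)\to1$, and set $b_k:=k\mu(a_k)$. Both sequences vary regularly with index one. Let $(Y_t)$ be the L\'evy process with
\[
\E{e^{i\theta Y_t}}=\exp\Big(t\int_0^\infty\big(e^{i\theta x}-1-i\theta x\mathbf 1_{\{x\le1\}}\big)x^{-2}\,\diff x\Big).
\]
The density $f$ of $Y_1$ is continuous and vanishes at infinity. By~\cite[Theorem~7.1]{Resnick},
\begin{equation}\label{eq:fclt}
\big((S_{\lfloor tk\rfloor}-tb_k)/a_k\big)_{0\le t\le1}\convd(Y_t)_{0\le t\le1}
\end{equation}
in the Skorokhod $J_1$ topology. We say that $X$ has \emph{span one} if the differences of its possible values have greatest common divisor one. In that case Gnedenko's theorem~\cite[Theorem~4.2.1]{IL} gives
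\begin{equation}\label{eq:llt}
\sup_j\big|a_k\Prb{S_k=j}-f((j-b_k)/a_k)\big|\longrightarrow0.
\end{equation}

\section{Renewal partitions and local estimates}\label{sec:renewal}

\subsection{The renewal partition}

The first assertion below is the strong renewal theorem. For infinite mean it is due to Erickson~\cite{Erickson} in the Cauchy domain and to Uchiyama in general; see~\cite{Uchiyama}. We include a short proof, which also gives the moments that we need.

\begin{lemma}[Renewal partitions are dense]\label{lem:renewal}
We have $q_n\sim1/\ell(n)$, and $\int(N/h(n))^t\,\diff\bQ_n\to1$ for every $t\in\N$. Under $\bQ_n$, we have $N/h(n)\convp1$ and $K_{(1)}/n\convp0$.
\end{lemma}

\begin{proof}
For $t\in\N$, let
\[
q_{t,n}:=[z^n]\big(1-\E{z^X}\big)^{-t}=\sum_{k\ge0}\binom{k+t-1}{t-1}\Prb{S_k=n}.
\]
We claim that $q_{t,n}\sim h(n)^t/((t-1)!\,n)$. As $s\to0$ with $\operatorname{Re}s\ge0$, Equations~\eqref{eq:hF} and~\eqref{eq:moments} give
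\[
\big|1-\E{e^{-sX}}-s\mu(1/|s|)\big|\le|s|^2\E{X^2;X\le1/|s|}+2\F(1/|s|)=o\big(|s|\ell(1/|s|)\big).
\]
By the gcd condition, $1-\E{e^{-sX}}$ vanishes only at $s=0$ in the rectangle $0\le\operatorname{Re}s\le1$, $|\operatorname{Im}s|\le\pi$. Its modulus is therefore at least $c|s|\ell(1/|s|)$ there. Put $\psi_n(u):=h(n)(1-\E{e^{-(1+iu)X/n}})$. Then $\psi_n(u)\to1+iu$, and the Potter bounds give $|\psi_n(u)|\ge c|1+iu|^{3/4}$ for $|u|\le\pi n$. For $t\ge2$, Cauchy's formula and dominated convergence yield
\[
\frac{nq_{t,n}}{h(n)^t}=\frac1{2\pi}\int_{-\pi n}^{\pi n}\frac{e^{1+iu}}{\psi_n(u)^t}\,\diff u\longrightarrow\frac1{2\pi}\int_\R\frac{e^{1+iu}}{(1+iu)^t}\,\diff u=\frac1{(t-1)!}.
\]

For $t=1$, differentiating the generating function gives $nq_n=\sum_{j\le n}jp_jq_{2,n-j}$. The sequence $(q_{2,n})$ varies regularly with index one. So, for each $0<\varepsilon<1$, this sum lies between $(1-\varepsilon-o(1))\mu(\varepsilon n)q_{2,n}$ and $(1+o(1))\mu(n)q_{2,n}$. Hence $nq_n\sim\ell(n)q_{2,n}\sim h(n)$, which proves the claim.

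Consequently $\int\binom{N+t}{t}\diff\bQ_n=q_{t+1,n}/q_n\sim h(n)^t/t!$. This gives the moments, and the first two of them give $N/h(n)\convp1$. Finally, by~\eqref{eq:mark} and~\eqref{eq:hF},
\[
\bQ_n(K_{(1)}>\varepsilon n)\le q_n^{-1}\sum_{\varepsilon n<j\le n}p_jq_{2,n-j}\le Ch(n)\F(\varepsilon n)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{A size-biasing inequality}

Size-biased sampling is a standard tool for Gibbs partitions~\cite{Pitman}, and raising the index of the weights by differentiation is familiar from weighted renewal theory; compare~\cite{EMO}. We sample $s:=d+1$ components at once. This is the smallest positive number for which $v^{(s)}$ has positive index. Define
\[
\bar v_k:=1+\max_{i\le k}v_i^{(s)}\sim k^sv(k),\qquad\Psi_\kappa(y):=\sum_{k\le\kappa}\bar v_k\Prb{S_k=y},
\]
so that $\Psi_\kappa(y)=0$ for $y<0$. For given large $n$, let $\widehat X$ take the value $j\in\{1,\ldots,n\}$ with probability $jp_j/\mu(n)$. Let $(\widehat S_t)$ be the random walk with this step law.

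\begin{lemma}[Partitions with few components]\label{lem:few}
For $\delta,\kappa>0$,
\begin{equation}\label{eq:sb}
\bW_n(M_d\ge\delta n,\ N\le\kappa)\le(\delta h(n))^{-s}\,\E{\Psi_\kappa(n-\widehat S_s)}.
\end{equation}
Moreover, there is a constant $C$ such that, for all $\delta>0$ and $0<\eta<1$,
\begin{equation}\label{eq:few}
\limsup_{n\to\infty}\frac{\bW_n(M_d\ge\delta n,\ N\le\eta h(n))}{g_0(n)}\le C\delta^{-s}\eta^{s-b}.
\end{equation}
\end{lemma}

\begin{proof}
Deleting any $r$ coordinates leaves a mass of at least $M_r$. Summing successively over $i_s,i_{s-1},\ldots,i_1$, we get
\[
\sum_{i_1,\ldots,i_s\text{ distinct}}x_{i_1}\cdots x_{i_s}\ge M_dM_{d-1}\cdots M_0\ge M_d^{\,s}.
\]
Apply~\eqref{eq:mark} with $\phi=j_1\cdots j_s\mathbf 1_{\{N(\mathbf z)\le\kappa\}}$. It bounds $(\delta n)^s$ times the left side of~\eqref{eq:sb} by $\mu(n)^s\,\mathbb E[\Psi_\kappa(n-\widehat S_s)]$. Since $\mu\le\ell$, this proves~\eqref{eq:sb}.

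The Potter bounds give $\bar v_k\le Ch(y)^sv(h(y))(1+(k/h(y))^t)$ for some $t\in\N$ and all $k\ge0$, $y\ge1$. Lemma~\ref{lem:renewal} therefore yields
\begin{equation}\label{eq:Psi}
\Psi_\infty(y)\le Cg_s(y),\qquad y\ge0.
\end{equation}
Take $\kappa=\eta h(n)$. For $y\le\eta n$, this gives $\Psi_\kappa(y)\le(C\eta^{s-b}+o(1))g_s(n)$, because $g_s$ has index $s-b>0$. For $\eta n<y\le n$, we have $\Psi_\kappa(y)\le\bar v_{\lfloor\kappa\rfloor}q_y\sim\eta^{s-b}g_s(n)$ uniformly. As $g_s(n)=h(n)^sg_0(n)$, Equation~\eqref{eq:few} follows from~\eqref{eq:sb}.
\end{proof}

The following quantitative version is used only in Section~\ref{sec:phase}, where $\cG_n$ may be a rare event.

\begin{lemma}\label{lem:rare}
Under~\eqref{eq:tail}, for each $\delta>0$ we have $\bW_n(\{M_d\ge\delta n\}\cap\cG_n)=O(\F(n)g_1(n))$.
\end{lemma}

\begin{proof}
Let $\kappa=m_n/2$ and $\Psi=\Psi_\kappa$. Exchangeability gives $y\Prb{S_k=y}=k\sum_jjp_j\Prb{S_{k-1}=y-j}$. Hence, for $3n/4\le y\le n$,
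\[
\Psi(y)\le\frac{4\mu(n)}{3n}\Big(\max_{1\le k\le\kappa}\frac{k\bar v_k}{\bar v_{k-1}}\Big)\E{\Psi(y-\widehat X)}.
\]
The maximum is asymptotic to $\kappa$. So the factor in front of the expectation tends to $2/3$, and is eventually below $3/4$.

Let $T:=\min\{t:\widehat S_t>n/4\}\le n$. The process $(3/4)^t\Psi(n-\widehat S_t)$, started at $t=s$ and stopped at $T\vee s$, is a submartingale. By~\eqref{eq:Psi},
\[
\E{\Psi(n-\widehat S_s)}\le Cg_s(n)\sum_{t\ge1}(3/4)^t\,\Prb{T\le t}.
\]
A union bound and the Potter bounds give, for all $t\ge1$,
\[
\Prb{T\le t}\le t\,\Prb{\widehat X>\frac n{4t}}\le\frac{tn}{\mu(n)}\F\Big(\frac n{4t}\Big)\le Ct^{\alpha+2}h(n)\F(n).
\]
Now use~\eqref{eq:sb}.
\end{proof}

\section{The dense phase}\label{sec:dense}

\subsection{Total-variation approximation}

The next theorem shows that a partition is dense as soon as its $d$ largest components leave a positive fraction of the mass.

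\begin{theorem}[Conditional dense phase]\label{thm:dense}
Fix $0<\delta<1$. Let $\cA_n\subseteq\{M_d\ge\delta n\}\cup\{N\ge\delta h(n)\}$ satisfy $\bQ_n(\cA_n)\to1$. Then
\[
\big\|\bW_n|_{\cA_n}-g_0(n)\bQ_n\big\|=o(g_0(n)).
\]
In particular, $\bW_n(\cA_n)\sim g_0(n)$ and $\dtv((P_n\mid\cA_n),\bQ_n)\to0$. This applies to each of the events $\cD_n$, $\{M_d\ge\delta n\}$ and $\{R=0\}$.
\end{theorem}

\begin{proof}
The density of $\bW_n/g_0(n)$ with respect to $\bQ_n$ is $v_Nq_n/g_0(n)$. By Lemma~\ref{lem:renewal}, it tends to one in probability. Fix $0<\eta<\delta$. On $\{N\ge\eta h(n)\}$, the Potter bounds dominate it by $C_\eta(1+(N/h(n))^t)$ for some $t\in\N$, and this is uniformly integrable by the same lemma. The assertion therefore holds for $\cA_n\cap\{N\ge\eta h(n)\}$. The weight of the rest of $\cA_n$ is bounded by~\eqref{eq:few}. Let $\eta\to0$.

Lemma~\ref{lem:renewal} shows that the first two events in the statement are admissible. For the third, we record two consequences of~\eqref{eq:R}:
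\begin{equation}\label{eq:Rfacts}
M_d\ge2^{-d}M_R,\qquad\text{and}\qquad K_{(1)}>\frac n{d+1}\quad\text{if }R\ge1.
\end{equation}
The first holds because $M_{r-1}=M_r+K_{(r)}\le2M_r$ for $R<r\le d$. The second holds because $n\le RK_{(1)}+M_R$ and $M_R<K_{(1)}$. Thus $\{R=0\}\subseteq\{M_d\ge2^{-d}n\}$ and $\bQ_n(R=0)\to1$.
\end{proof}

Let $0\le r\le d$. For $y\ge0$, define
\begin{equation}\label{eq:beta}
\Omega_{r,y}:=\{\mathbf z\in\Omega_y:K_{(i)}\le M_i\text{ for }1\le i\le d-r\},\qquad\beta_r(y):=\bW_y^{(r)}(\Omega_{r,y}).
\end{equation}
When $\beta_r(y)>0$, let $\bB_{r,y}$ be the normalised restriction of $\bW^{(r)}_y$ to $\Omega_{r,y}$. This set is the event $\{R=0\}$ for the weights $v^{(r)}$, whose value of $d$ is $d-r$. Hence Theorem~\ref{thm:dense} gives
\begin{equation}\label{eq:bulk}
\beta_r(y)\sim g_r(y),\qquad\dtv(\bB_{r,y},\bQ_y)\longrightarrow0,\qquad y\to\infty.
\end{equation}

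\subsection{Number and sizes of components}

In the Cauchy domain we take, as in~\cite{BS},
\[
m_n:=\min\{k:b_k\ge n\},\qquad c_n:=a_{m_n}/\mu(a_{m_n}).
\]
The proof below shows that $m_n\sim h(n)$. Under~\eqref{eq:local} and $1<b\le2$, the corresponding dense-phase limits were obtained in~\cite[Section~4 and Theorem~6.1]{BS}. The time reversal in part~(b) follows~\cite{Stufler,BS}.

\begin{theorem}[Cauchy fluctuations]\label{thm:cauchy}
Suppose that~\eqref{eq:tail} holds with $\alpha=1$. Let $(z_1,\ldots,z_N)$ have the law of $(P_n\mid\cD_n)$, or the law $\bB_{r,n}$ for a fixed $0\le r\le d$.
\begin{itemize}
\item[(a)] If the positive integers $s_n$ satisfy $c_n=o(s_n)$ and $s_n=o(m_n)$, then
\[
\dtv\big((z_1,\ldots,z_{N\wedge(m_n-s_n)}),(X_1,\ldots,X_{m_n-s_n})\big)\longrightarrow0.
\]
\item[(b)] Let $Z(t):=(\sum_{i\le tN}z_i-tb_N)/a_N$ for $0\le t\le1$. Then
\[
\Big(Z,\ \frac{N-m_n}{c_n},\ \sum_{i:z_i>0}\delta_{z_i/a_N}\Big)\convd\Big((Y_t)_{0\le t\le1},\ -Y_1,\ \sum_{t\le1:\Delta Y_t>0}\delta_{\Delta Y_t}\Big),
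\]
with the $J_1$ topology on the first coordinate and the vague topology on $]0,\infty]$ on the third.
\item[(c)] If $X$ has span one, then for each $\delta>0$,
\[
\sup_{k\ge\delta m_n}\Big|c_n\Prb{N=k}-f\Big(-\frac{k-m_n}{c_n}\Big)\Big|\longrightarrow0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $m=m_n$ and $a=a_m$. If $k\sim m$, then $k|\mu(a_k)-\mu(a)|\le k(a_k\vee a)|\F(a_k)-\F(a)|=o(a)$. Thus $b_k=k\mu(a)+o(a)$. Taking $k=m-1$ and using $\mu(a)=o(a)$ gives $b_m=n+o(a)$. Therefore
\begin{equation}\label{eq:centre}
b_k=k\mu(a)+o(a),\qquad\frac{n-b_k}a=-\frac{k-m}{c_n}+o(1),\qquad k\sim m.
\end{equation}
By~\eqref{eq:hF}, $b_m/a\sim\mu(a)/(a\F(a))\to\infty$. Hence $b_m\sim n$ and $c_n=o(m)$. The Potter bounds now give
\[
0\le\ell(n)-\ell(a)=\int_a^n\F(t)\,\diff t\le Ca\F(a)\sqrt{n/a}\le C\sqrt{a\F(a)\mu(a)}=o(\ell(a)).
\]
So $\ell(a)\sim\ell(n)$, a fact also used in~\cite{Berger}, and $m\sim h(n)$.

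\textit{Proof of (a).} By Theorem~\ref{thm:dense} and~\eqref{eq:bulk}, we may prove (a) and (b) under $\bQ_n$. Put $k=m-s_n$. On $\{N\ge k\}$, the first $k$ coordinates have density $q_{n-S_k}/q_n$ with respect to the law of $(X_1,\ldots,X_k)$, where $q_y=0$ for $y<0$. By~\eqref{eq:fclt} and~\eqref{eq:centre}, $(n-S_k)/a=s_n/c_n+O_p(1)$. Thus $a\le n-S_k\le n$ with probability tending to one. On this range $q_y/q_n\to1$ uniformly, since $\ell(a)\sim\ell(n)$. The density tends to one in probability, which proves~(a).

\textit{Proof of (b).} Let $\widetilde Z(t):=(\sum_{i\le tm}z_i-tb_m)/a$, with $z_i=0$ for $i>N$. By~(a) and~\eqref{eq:fclt}, it converges to $Y$ on $[0,1-\eta]$ for every $0<\eta<1$. Since $N/m\convp1$, Equation~\eqref{eq:centre} gives $Z(t)=(a/a_N)\widetilde Z(tN/m)+o_p(1)$ uniformly. As $Y$ has no fixed jump times, $Z$ also converges to $Y$ on each $[0,1-\eta]$.

The process $Z^\leftarrow$ built from the reversed vector has the same law as $Z$. When $\eta<1/2$ and $N\ge1/\eta$,
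\[
\sup_{1-\eta\le t\le1}|Z(1)-Z(t)|\le\sup_{t\le2\eta}|Z^\leftarrow(t)|+\frac{\mu(a_N)}{a_N}.
\]
The right side tends to zero in probability when first $n\to\infty$ and then $\eta\to0$. Hence $Z\convd Y$ on $[0,1]$. By~\eqref{eq:centre}, $(N-m)/c_n=-(a_N/a)Z(1)+o_p(1)$, and the jumps of $Z$ are the numbers $z_i/a_N$. The continuous mapping theorem gives~(b).

\textit{Proof of (c).} Replacing $v$ by $v^{(r)}$, we may assume $r=0$. Uniformly for $k\ge\delta m$,
\[
\lambda_n(k):=\frac{c_nv_k\Prb{S_k=n}}{g_0(n)}=(1+o(1))\frac{v(k)}{v(m)}\,a\,\Prb{S_k=n}.
\]
We show that $\lambda_n(k)-f(-(k-m)/c_n)\to0$ uniformly. For $\delta m\le k\le2m$, it suffices to consider sequences with $(k-m)/c_n\to x\in[-\infty,\infty]$. If $x$ is finite, use~\eqref{eq:llt} and~\eqref{eq:centre}. If $x$ is infinite, then~\eqref{eq:centre} and monotonicity of $(b_k)$ give $|n-b_k|/a\to\infty$. Both terms then tend to zero, by~\eqref{eq:llt} and $a_k\asymp a$, $v(k)\asymp v(m)$.

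For $k>2m$, split the summands into one block of length $\lfloor m/2\rfloor$, at least $\lfloor k/(2m)\rfloor$ blocks of length $\lfloor3m/2\rfloor$, and a remainder. This gives
\[
\Prb{S_k=n}\le Ca^{-1}\varepsilon_n^{\lfloor k/(2m)\rfloor},\qquad\varepsilon_n:=\Prb{S_{\lfloor3m/2\rfloor}\le n}\longrightarrow0.
\]
Since $v(k)/v(m)\le C(k/m)^{|b|+1}$, we get $\lambda_n(k)\to0$ uniformly in this range.

As $\bW_n(\cD_n)\sim g_0(n)$, this proves~(c) given $\cD_n$. For $\bB_{0,n}$ we must remove the vectors with $R\ge1$. By~\eqref{eq:Rfacts}, their contribution to $\lambda_n(k)$ for $\delta m\le k\le2m$ is at most
\[
Ca\,k\F(n/(d+1))\max_j\Prb{S_{k-1}=j}=O(h(n)\F(n))=o(1).\qedhere
\]
\end{proof}

\section{The condensation regime}\label{sec:cond}

\subsection{Decomposition into condensates and bulk}

\begin{theorem}[Structure of the partition]\label{thm:structure}
Assume only~\eqref{eq:A1} and~\eqref{eq:A2}.
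\begin{itemize}
\item[(a)] Formula~\eqref{eq:main} holds. Its $r$th term equals $u_n\Prb{R_n=r}$ for $1\le r\le d$, and $u_n\Prb{R_n=0}\sim g_0(n)$.
\item[(b)] Given that there are $r$ condensates, with prescribed sizes summing to $n-y$, the bulk has law $\bB_{r,y}$, and the condensates are inserted at uniformly random positions. This law depends only on $r$ and $y$, and $\dtv(\bB_{r,y},\bQ_y)\to0$ as $y\to\infty$.
\item[(c)] For every $\varepsilon>0$,
\[
\Prb{R_n=0,\ K_{(1)}>\varepsilon n}+\Prb{R_n\ge1,\ M_{R_n}>\varepsilon n}\longrightarrow0.
\]
In particular, every subsequential limit law of $\mathbf K_n$ is carried by $\Delta_d$.
\end{itemize}
\end{theorem}

\begin{proof}
A vector has $R=r$ and $M_r=y$ exactly when it consists of $r$ coordinates larger than $y$ and of a remaining vector in $\Omega_{r,y}$. The positions of these $r$ coordinates are determined up to their $r!$ orderings. Hence~\eqref{eq:mark} gives the exact statements in (a) and~(b). The asymptotic statements are~\eqref{eq:bulk}.

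By~\eqref{eq:Rfacts}, both events in~(c) lie in $\{M_d\ge\delta n,\ K_{(1)}>\delta n\}$ for a small $\delta>0$. Theorem~\ref{thm:dense} and Lemma~\ref{lem:renewal} show that this event has weight $o(g_0(n))$, whereas $u_n\ge(1-o(1))g_0(n)$.
\end{proof}

If $N_n\convp\infty$ along a subsequence, then by~(b) the mass of the bulk also tends to infinity in probability. In the Cauchy domain, Theorem~\ref{thm:cauchy} then applies to the bulk, conditionally on the condensates. This explains why the same process describes the dense phase and divergent condensation in~\cite{BS}.

For most $n$, one giant fewer is possible. This parallels the density-one renewal theorem of Garsia and Lamperti~\cite{GL}.

\begin{corollary}[Typical sizes]\label{cor:typical}
If $r\ge1$ and $r>b-1$, then $K_{(r)}/n\convp0$ along a set of integers of density one. In particular, for $b<2$ we have $u_n\sim g_0(n)$ and $\dtv(P_n,\bQ_n)\to0$ along such a set.
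\end{corollary}

\begin{proof}
The weights $v^{(r)}$ have exponent $b-r<1$, so $u_y^{(r)}\sim g_r(y)$ by Theorem~\ref{thm:structure}(a). By~\eqref{eq:mark} and Karamata's theorem,
\[
\sum_{x<n\le2x}\Prb{K_{(r)}>\varepsilon n}\le\frac{C\F(\varepsilon x)^r}{g_0(x)}\sum_{y\le2x}u_y^{(r)}\le Cx\big(h(x)\F(\varepsilon x)\big)^r=o(x).
\]
Thus $\mathbb E[K_{(r)}/n]\to0$ in the Ces\`aro sense, and hence along a set of density one. For the last assertion, take $r=1$ and use~\eqref{eq:Rfacts} and Theorem~\ref{thm:dense}.
\end{proof}

\subsection{The exact number of giants}

Assume~\eqref{eq:tail}, and recall~\eqref{eq:Lambda}. Since $h$ is nondecreasing,
\begin{equation}\label{eq:mono}
\Lambda_{r+1}(n)\le h(n)\F(n)\Lambda_r(n)=o(\Lambda_r(n)).
\end{equation}
For $r>b$ we have $\Lambda_r(n)\sim(h(n)\F(n))^r\to0$. For $1\le r\le b$ we have $\Lambda_r(n)=n^{b-\alpha r+o(1)}$. Thus $r_*\le d$, and
\[
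r_*=\max(\lfloor b/\alpha\rfloor,0)
\]
unless $b/\alpha$ is a positive integer, in which case $r_*$ is $b/\alpha$ or $b/\alpha-1$. Replacing $\F$ by an asymptotically equivalent tail changes $\ell$ and $g_r$ by bounded factors, so it does not change $r_*$. The borderline condition in~\eqref{eq:Lambda} resembles the one found by Caravenna and Doney~\cite[Theorem~1.5]{CD} for the strong renewal theorem at tail index $1/2$.

\begin{theorem}[Classification of the macroscopic limits]\label{thm:giants}
Suppose that~\eqref{eq:tail} holds.
\begin{itemize}
\item[(a)] Every subsequential limit law of $\mathbf K_n$ is carried by $\Delta_{r_*}$.
\item[(b)] There is a component law $X'$ with $\Prb{X'>x}\sim\F(x)$ for which, with the same outer weights, every probability law on $\Delta_{r_*}$ is a subsequential limit law of $\mathbf K_n$. Its support may be taken to contain that of $X$.
\end{itemize}
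\end{theorem}

Part~(b) is obtained by iterating the next lemma. Its proof first rounds the component sizes to a grid on which no bounded number of giants can fill the mass $n$. It then adds small atoms that allow exactly the desired decompositions.

\begin{lemma}\label{lem:construct}
Suppose that~\eqref{eq:tail} holds and that $r:=r_*\ge1$. Let $\pi$ be a law on $\Delta_r$, and let $\varepsilon>0$ and $A\in\N$. There are an integer $n>A$ and a law $(p'_j)$, with tail $\F'$, such that:
\begin{itemize}
\item[(i)] $p'_j=p_j$ for $j\notin\,]A,2n]$, and $p'_j>0$ whenever $p_j>0$;
\item[(ii)] $|\F'(x)/\F(x)-1|\le\varepsilon$ for all $x\ge0$;
\item[(iii)] for the inner weights $(p'_j)$, the law of $\mathbf K_n$ is at Prokhorov distance less than $\varepsilon$ from $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{The target.} By approximation, we may assume that $\pi=\lambda_0\delta_0+\sum_{j=1}^J\lambda_j\delta_{t^j}$, where all $\lambda_j$ are positive and each $t^j$ has $r$ positive coordinates with sum one. We may also assume that $1$ and the numbers $t_i^j$, for $i<r$ and $j\le J$, are linearly independent over the rationals. If $r=1$, we take $J=1$. Let $\mathbb L$ be the rational span of these numbers. Comparing coefficients shows that all the $t_i^j$ with $i\le r$ are distinct, and that
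\begin{equation}\label{eq:generic}
\text{a multiset of numbers $t_i^j$ has sum one only if it equals $\{t_1^j,\ldots,t_r^j\}$ for some $j$.}
\end{equation}

\textit{Rounding.} Choose a rational $\rho>1$, and increase $A$, so that $\F(\rho x)\ge(1-\varepsilon/2)\F(x)$ for $x\ge A$ and $\gcd\{j\le A:p_j>0\}=1$. Pick $\theta\in\,]1/\rho,1[$ outside $\mathbb L$, and let $\Gamma:=\{\theta\rho^{-i}:i\ge0\}$. No finite nonempty sum of elements of $\Gamma$ belongs to $\mathbb L$.

Choose integers $A=n_0<n_1<\cdots$ with $n_{\nu-1}=o(n_\nu)$ and $\Lambda_r(n_\nu)\to\infty$. Set $\varphi(x)=x$ for $x\le A$. For $n_{\nu-1}<x\le n_\nu$, let $\varphi(x)$ be the largest element not exceeding $x$ of
\[
\{n_{\nu-1}+1\}\cup\{\lceil\gamma n_\nu\rceil:\gamma\in\Gamma\}.
\]
Then $x/\rho\le\varphi(x)\le x$, and $\varphi$ maps each block $]n_{\nu-1},n_\nu]$ into itself. We mark by a tilde the quantities associated with $\widetilde X:=\varphi(X)$. Its tail lies between $(1-\varepsilon/2)\F$ and $\F$, and $\tilde\ell\asymp\ell$. By~\eqref{eq:hF}, $\widetilde X$ satisfies~\eqref{eq:A1}, although its tail need not vary regularly. Also $\tilde g_i\asymp g_i$ for each $i$.

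Fix $i\ge0$ and $\sigma\in\mathbb L\cap\,]0,1]$, and let $z_\nu\le n_\nu$ be integers with $z_\nu\sim\sigma n_\nu$. Consider the Gibbs partition of $z_\nu$ with weights $v^{(i)}$ and $\tilde p$. Its sizes lie within $o(n_\nu)$ of $n_\nu(\Gamma\cup\{0\})$. Any subsequential limit of its rescaled ranked sizes therefore has coordinates in the closed set $\sigma^{-1}(\Gamma\cup\{0\})$. By Theorem~\ref{thm:structure}(c), the limit is either zero or has finitely many nonzero coordinates with sum one. The second case is impossible, since $\sigma\in\mathbb L$. So the largest component is $o_p(n_\nu)$, and~\eqref{eq:Rfacts} and Theorem~\ref{thm:structure}(a) give
\begin{equation}\label{eq:rounded}
\tilde u^{(i)}_{z_\nu}\sim\tilde g_i(z_\nu).
\end{equation}

\textit{Additional atoms.} By~\eqref{eq:bulk}, there is $y_0$ with $\tilde u^{(r)}_y\ge\tilde g_r(y)/2$ for $y\ge y_0$. Let $y_\nu$ maximise $g_r$ over the integers in $[y_0,n_\nu]$. Then $y_\nu=o(n_\nu)$, since otherwise $\Lambda_r(n_\nu)=O((h(n_\nu)\F(n_\nu))^r)\to0$ along a subsequence. Choose integers $x_i^j=t_i^jn_\nu+o(n_\nu)$ with $x^j_1+\cdots+x^j_r=n_\nu-y_\nu$. For large $\nu$ they are distinct, belong to $]A,n_\nu]$, and lie outside the support of $\widetilde X$. Put
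\[
\omega_j:=\bigg(\frac{\lambda_j\,\tilde g_0(n_\nu)}{\lambda_0\,\tilde u^{(r)}_{y_\nu}}\bigg)^{1/r}=O\big(\Lambda_r(n_\nu)^{-1/r}\F(n_\nu)\big)=o(\F(n_\nu)).
\]
For one large $\nu$, define $p'$ as follows. On $[0,n_\nu]$ it is $\tilde p$, with an extra atom of mass $\omega_j$ at each $x_i^j$. On $]n_\nu,2n_\nu]$ it is $p$, multiplied by the factor $1-o(1)$ that makes the total mass one. Beyond $2n_\nu$ it is $p$. Then~(ii) holds for large $\nu$.

\textit{The resulting partition.} Sort the vectors in $\Omega_{n_\nu}$ by the multiset of extra atoms that they use. Only boundedly many multisets are possible. By~\eqref{eq:rounded} with $i=0$ and $\sigma=1$, the empty multiset has weight $(1+o(1))\tilde g_0(n_\nu)$, and conditionally on it $\mathbf K_{n_\nu}\convp0$. By~\eqref{eq:mark}, the multiset $\{x_1^j,\ldots,x_r^j\}$ has weight
\[
\omega_j^r\,\tilde u^{(r)}_{y_\nu}=(\lambda_j/\lambda_0)\,\tilde g_0(n_\nu),
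\]
and on it $\mathbf K_{n_\nu}\to t^j$. By~\eqref{eq:generic}, any other multiset, say with $i\ge1$ elements, either has sum larger than $n_\nu$ for large $\nu$, or leaves a mass $z_\nu\sim\sigma n_\nu$ with $\sigma\in\mathbb L\cap\,]0,1[$. By~\eqref{eq:mark} and~\eqref{eq:rounded}, its weight is $o(\F(n_\nu)^i\tilde g_i(n_\nu))=o(\tilde g_0(n_\nu))$.

This proves~(iii) with $n=n_\nu$ and $\nu$ large. Finally, replace $p'$ by $(1-\xi)p'+\xi p$ with $\xi>0$ small. This gives~(i) and preserves~(ii). It preserves~(iii) because, for fixed $n$, the law of $\mathbf K_n$ is continuous in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giants}]
\textit{Proof of (a).} For every $i\ge1$,
\begin{equation}\label{eq:umax}
\max_{y\le n}u_y^{(i)}\le C\max_{y\le n}g_i(y).
\end{equation}
Indeed, if $i<b$, then $v^{(i)}$ is bounded and $u^{(i)}_y\le Cq_y\le C$. If $i\ge b$, then $u_y^{(i)}\sim g_i(y)$ by Theorem~\ref{thm:structure}(a).

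Let $r=r_*+1$, so that $\Lambda_r$ is bounded, and let $\pi$ be a subsequential limit law. Equations~\eqref{eq:mark}, \eqref{eq:umax} and~\eqref{eq:mono} give $\mathbb P(K_{(r+1)}>\varepsilon n)=O(\Lambda_{r+1}(n))\to0$. By Theorem~\ref{thm:structure}(c), $\pi$ is carried by $\Delta_r$.

Now mark the $r$ largest components. On $\{M_r<\delta n\}$, once $r-1$ of their sizes are fixed, the last lies in an interval of length $\delta n$. Therefore
\[
\Prb{K_{(r)}>\varepsilon n,\ M_r<\delta n}\le C\Lambda_r(n)\frac{\F(\varepsilon n)^{r-1}}{\F(n)^r}\sup_{\varepsilon n\le x\le n}\Prb{x\le X\le x+\delta n}\le C_\varepsilon\delta+o(1),
\]
by the uniform convergence theorem. The Portmanteau theorem gives $\pi(t_r>\varepsilon)\le C_\varepsilon\delta$. Let $\delta\to0$ and then $\varepsilon\to0$. It follows that $t_r=0$ almost surely, which proves~(a).

\textit{Proof of (b).} If $r_*=0$, take $X'=X$. Otherwise, let $(\pi_i)_{i\ge1}$ list a countable dense set of laws on $\Delta_{r_*}$, each infinitely often. Apply Lemma~\ref{lem:construct} repeatedly. At step $i$, apply it to the current law with $\pi=\pi_i$, $\varepsilon=2^{-i}$ and $A=2n_{i-1}$, and call the resulting integer $n_i$; start with $n_0=1$. Each step changes finitely many weights and does not shrink the support, so it preserves~\eqref{eq:A1}, \eqref{eq:tail} and $r_*$.

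The steps rearrange mass inside disjoint intervals. They therefore define a limit law $X'$, whose tail is asymptotic to $\F$. The law of $P_{n_i}$ involves only the weights of sizes up to $n_i$, so later steps do not affect it. Hence every $\pi_i$ is a subsequential limit law for $X'$. The set of such laws is closed, which completes the proof.
\end{proof}

\begin{example}[Logarithmic weights]
Let $b\in\N$, and suppose that $\F(x)\sim cx^{-1}\log^\sigma x$ and $v_k\sim c'k^{-b}\log^\tau k$. Then $g_b(y)\asymp\log^\tau y/\ell(y)$, and
\[
\Lambda_b(n)\asymp\Big(\frac{\log^\sigma n}{\ell(n)}\Big)^b\max\Big(1,\frac{\ell(n)}{\log^\tau n}\Big).
\]
Here $\ell(n)$ has order $\log^{\sigma+1}n$, $\log\log n$ or $1$, according as $\sigma>-1$, $\sigma=-1$ or $\sigma<-1$. It follows that $r_*=b$ if and only if $\tau<\min(\sigma+1-b,\,b\sigma)$. In particular, at the transition $b=2$, the tail condition rules out a second giant exactly when $\tau\ge\min(\sigma-1,2\sigma)$. This adds a boundary to the diagram of~\cite[Example~6.3]{BS}.
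\end{example}

\section{The phase transition}\label{sec:phase}

In this section $b\ge2$ and~\eqref{eq:tail} holds. Let
\[
H(x):=\sum_{k\le x}kv_k,\qquad G(x):=\sum_{0\le y\le x}g_1(y),\qquad\cC_n:=p_nH(m_n).
\]
Both $H$ and $G$ vary slowly. Moreover, $G(2x)-G(x)\asymp h(x)^2v(h(x))\asymp H(h(2x))-H(h(x))$. Summing over dyadic values of $x$ gives $G(n)\asymp H(m_n)$.

We recall the comparison vector of~\cite[Section~5.2]{BS}. Let $\widehat N_n$ be independent of $(X_i)$, with $\mathbb P(\widehat N_n=k)=kv_k/H(m_n)$ for $1\le k\le m_n$. Insert $n-S_{\widehat N_n-1}$ at a uniform position in $(X_1,\ldots,X_{\widehat N_n-1})$, and call the result $\Xi_n$. If the inserted value would be negative, set $\Xi_n=(n,0,\ldots,0)$.

\begin{theorem}[Criterion for the single-giant approximation]\label{thm:criterion}
Suppose that $b\ge2$, that~\eqref{eq:tail} holds, and that $p_n>0$ for large $n$. Then
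\begin{equation}\label{eq:G}
u_n\Prb{\cG_n}\sim\cC_n\qquad\text{and}\qquad\dtv\big((P_n\mid\cG_n),\Xi_n\big)\longrightarrow0
\end{equation}
hold if and only if
\begin{equation}\label{eq:C1}
\sum_{0\le y\le n/3}|p_{n-y}-p_n|\,g_1(y)=o(\cC_n)
\end{equation}
and, for $2\le r\le d$,
\begin{equation}\label{eq:C2}
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1{\cC_n}\sum_{\substack{x_1+\cdots+x_r+y=n\\x_1\ge\cdots\ge x_r>y\ge0,\ x_2>A}}p_{x_1}\cdots p_{x_r}\,g_r(y)=0.
\end{equation}
In that case, with $\Theta_n:=\cC_n/g_0(n)$,
\[
u_n\sim g_0(n)+\cC_n,\qquad\Prb{\cD_n}\sim\frac1{1+\Theta_n},\qquad\Prb{\cG_n}\sim\frac{\Theta_n}{1+\Theta_n}.
\]
\end{theorem}

\begin{proof}
The last assertion follows from~\eqref{eq:G} and Theorem~\ref{thm:dense}. Let $\bV_n$ be the measure on $\{K_{(1)}>n/2\}$ obtained from the formula for $\bW_n$ by replacing the factor $p_{K_{(1)}}$ by $p_n$. Then
\[
\bV_n|_{\cG_n}=\cC_n\,\Prb{\Xi_n\in\cdot\,,\ \widehat N_n<m_n/2,\ S_{\widehat N_n-1}<n/2}.
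\]
Slow variation of $H$ gives $\widehat N_n/m_n\convp0$. Markov's inequality for $\sum_{i\le k}(X_i\wedge n)$ gives $\Prb{S_k\ge n/2}\le2k/h(n)$. Both restrictions on the right thus hold with probability tending to one. Hence~\eqref{eq:G} is equivalent to
\begin{equation}\label{eq:star}
\big\|(\bW_n-\bV_n)|_{\cG_n}\big\|=o(\cC_n).
\end{equation}

Let $\cF_A:=\{R\ge2,\ K_{(2)}>A\}$ and $\varepsilon(A):=\sup_{x\ge A}h(x)\F(x)$, which tends to zero as $A\to\infty$. For $r\ge2$, monotonicity of $h$ and~\eqref{eq:hF} give
\begin{equation}\label{eq:Vsum}
p_n\sum_{y\le n}g_r(y)\F(y\vee A)\F(y)^{r-2}\le C\varepsilon(A)p_nG(n)\le C\varepsilon(A)\cC_n.
\end{equation}
Decomposing as in Theorem~\ref{thm:structure} and using $\beta_r\le Cg_r$, we obtain
\begin{equation}\label{eq:VF}
\bV_n(\cF_A)\le C\varepsilon(A)\cC_n.
\end{equation}

\textit{Sufficiency.} Restrict~\eqref{eq:C1} to $n/4<y\le n/3$. Since $G$ varies slowly and $\F$ varies regularly, this gives
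\begin{equation}\label{eq:small}
\F(n)g_1(n)\asymp\sum_{n/4<y\le n/3}p_{n-y}g_1(y)=o(\cC_n).
\end{equation}
We bound the norm in~\eqref{eq:star} on four sets that cover $\cG_n$.

On $\{R=0\}$ the measure $\bV_n$ vanishes. The contribution of $\bW_n$ is $o(\cC_n)$, by~\eqref{eq:Rfacts}, Lemma~\ref{lem:rare} and~\eqref{eq:small}.

On $\{R=1\}$ the contribution is at most $C\sum_{y<n/2}|p_{n-y}-p_n|g_1(y)$. The terms with $y\le n/3$ are covered by~\eqref{eq:C1}. The others sum to at most $C\F(n)g_1(n)+Cp_n(G(n/2)-G(n/3))=o(\cC_n)$.

On $\{R\ge2,\ K_{(2)}\le A\}$ we have $M_1\le dA$. The contribution is at most $\sum_{y\le dA}|p_{n-y}-p_n|u_y^{(1)}$, which is $o(\cC_n)$ for fixed $A$, by~\eqref{eq:C1}.

On $\cF_A$, use~\eqref{eq:C2} for $\bW_n$ and~\eqref{eq:VF} for $\bV_n$. Letting $n\to\infty$ and then $A\to\infty$ proves~\eqref{eq:star}.

\textit{Necessity.} By~\eqref{eq:bulk} and Lemma~\ref{lem:renewal}, there is $y_0\ge1$ such that
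\[
\beta_r(y)\,\bB_{r,y}\big(N+r\le6h(y)/5\big)\ge g_r(y)/2,\qquad y\ge y_0,\quad1\le r\le d.
\]
For $y\le n/3$ and large $n$ we have $6h(y)/5<m_n/2$, so such bulks give vectors in $\cG_n$. Restricting~\eqref{eq:star} to $\{R=1\}$ therefore proves~\eqref{eq:C1} for the terms with $y\ge y_0$. Multiply the inequality
\[
|p_n-p_{n-1}|\le|p_{n-y}-p_n|+|p_{(n-1)-(y-1)}-p_{n-1}|
\]
by $g_1(y)\le Cg_1(y-1)$ and sum over $y_0<y\le n/3$. This gives $|p_n-p_{n-1}|=o(p_n+p_{n-1})$. Thus $p_{n-1}\sim p_n$, which settles the terms with $y<y_0$ in~\eqref{eq:C1}.

In~\eqref{eq:C2} we always have $y<n/3$. By the choice of $y_0$, the terms with $y\ge y_0$ sum to at most
\[
C\,\bW_n(\cF_A\cap\cG_n)\le(C\varepsilon(A)+o(1))\,\cC_n,
\]
where we used~\eqref{eq:star} and~\eqref{eq:VF}. Now fix $y<y_0$. Choose $k>d$ with $v_k>0$ and $j$ with $p_j>0$. Appending $k-r$ coordinates equal to $j$ maps $(x_1,\ldots,x_r)$ injectively into $\Omega_{n'}$, where $n'=n-y+(k-r)j$. By~\eqref{eq:star}, the terms with this value of $y$ sum to at most
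\[
C\,\bW_{n'}(N=k,\ K_{(2)}>A)\le C\,\bV_{n'}(N=k,\ K_{(2)}>A)+o(\cC_{n'})\le Cp_{n'}\F(A)+o(\cC_{n'}).
\]
Since $p_{n'}=O(\cC_{n'})$ and $\cC_{n'}\sim\cC_n$, Condition~\eqref{eq:C2} follows.
\end{proof}

The next corollary recovers the three regimes of~\cite[Theorem~4.3, Proposition~5.1(2) and Theorem~6.1]{BS}. Here $b$ is again arbitrary.

\begin{corollary}[Locally bounded weights]\label{cor:regular}
Suppose that~\eqref{eq:tail} holds and that $p_n\asymp\F(n)/n$. If $b<2$, then $u_n\sim g_0(n)$ and $\dtv(P_n,\bQ_n)\to0$. If $b\ge2$, then~\eqref{eq:G} is equivalent to~\eqref{eq:C1}. The latter holds if $(p_n)$ varies regularly, or if $H$ is bounded and $p_{n+1}\sim p_n$.
\end{corollary}

\begin{proof}
If $b<2$, then $d\le1$. By Karamata's theorem, the sum over $r$ in~\eqref{eq:main} is at most $Cp_n\sum_{y\le n}g_1(y)\le C\F(n)g_1(n)=o(g_0(n))$.

Let $b\ge2$. In~\eqref{eq:C2} we have $x_1>n/(d+1)$, so $p_{x_1}\le Cp_n$. Hence~\eqref{eq:C2} follows from~\eqref{eq:Vsum}. In~\eqref{eq:C1}, the terms with $y>\varepsilon n$ contribute at most $Cp_n(G(n)-G(\varepsilon n))=o(\cC_n)$. If $(p_n)$ varies regularly, the others contribute at most $(C\varepsilon+o(1))\cC_n$. If instead $H$ is bounded and $p_{n+1}\sim p_n$, then $g_1$ is summable and dominated convergence applies.
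\end{proof}

Formula~\eqref{eq:main} still determines the probabilities of the phases when~\eqref{eq:C1} fails.

\begin{example}[Oscillating weights]
Let $v_k=k^{-2}$ and $p_j=cj^{-2}(1+\frac12\sin\sqrt j)$ for $j,k\ge1$. The partial sums of $\sin\sqrt j$ up to $n$ are $O(\sqrt n)$. Hence $\F(n)\sim c/n$, $g_0(n)\sim cn^{-2}\log n$ and $g_1(y)=1/y$. In~\eqref{eq:main}, the term $r=2$ is at most $Cp_n\sum_{y\le n}g_2(y)\F(y)=o(g_0(n))$. For the term $r=1$, we have
\[
\sum_{1\le y<n/2}\frac{\sin\sqrt{n-y}}y=\tfrac12\log n\,\sin\sqrt n+O(1).
\]
This follows from $|\sin\sqrt{n-y}-\sin\sqrt n|\le y/\sqrt n$ for $y\le\sqrt n$, and from summation by parts for larger $y$. Consequently,
\[
u_n\sim cn^{-2}\log n\,\big(2+\tfrac14\sin\sqrt n\big),\qquad\Prb{\cD_n}=\frac1{2+\frac14\sin\sqrt n}+o(1).
\]
The two-term formula $g_0(n)+\cC_n$ would give $\frac12$ in place of $\frac14$.
\end{example}

\end{document}
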